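\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\tab}{\hspace*{2em}}
\newcommand{\algbox}[1]{\begin{center}\fbox{\parbox{0.93\textwidth}{\raggedright #1}}\end{center}}
\newcommand{\opt}{\mbox{\sc opt}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Approximation Algorithms for Covering Problems\\ with Hard Capacities and Arbitrary Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an $n$-node directed graph with arc capacities, node costs and a sink $t$, we study the problem of choosing a cheapest set of nodes that, acting as sources, can saturate every arc entering $t$. We give a randomized $O(\ln n)$-approximation algorithm. The capacities are arbitrary, none is violated, and every demand is met in full. The result extends to arcs that charge for the flow they carry.

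This yields logarithmic approximation ratios for set cover with hard capacities and splittable demands, for non-metric capacitated facility location, and for source location with flow requirements. The ratios previously known for these problems, which go back to Wolsey's work of 1982, grow with the logarithm of the numbers in the input, and so can be linear in the length of those numbers. All three problems are as hard as set cover, so the new ratios are optimal up to constant factors unless NP $\subseteq$ BPP.
\end{abstract}

\section{Introduction}

The subject of this paper is the following problem, which we call \emph{flow cover}:

\medskip
{\em Given a directed graph $G=(V\cup\{t\},E)$ with capacities $u_e\in(0,\infty]$ for $e\in E$ and costs $c_v\in[0,\infty]$ for $v\in V$, let $f(S)$ be the value of a maximum flow from $S\subseteq V$ to $t$, and compute $\opt=\min\{c(S): f(S)=f(V)\}$.}
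\medskip

Every node of $S$ acts as an unlimited source. No arc leaves the sink $t$. The arcs entering $t$ have finite capacities, called \emph{demands}, whose sum is $D=f(V)$. A set $S$ with $f(S)=D$ is a \emph{cover}. We assume that the finite data are rational, that $D>0$, that $\opt<\infty$, and that $n=|V|\ge2$.

Call a node of $V$ \emph{plain} if it has neither an entering arc nor an arc to $t$, or if all arcs leaving it have infinite capacity. The other nodes of $V$ are \emph{junctions}, and $m\le n$ denotes their number. The tail of every demand arc is a junction.

\medskip

The best-known special case is the 0/1 covering integer program (CIP) $\min\{c^Tx: Ax\ge a,\ x\in\{0,1\}^{n'}\}$, with $A\ge0$. Join a node for column $j$ to a node for row $i$ by an arc of capacity $A_{ij}$, and give row $i$ the demand $a_i$. (Here and below, nodes with no stated cost have cost $\infty$.) The junctions are the rows. CIP includes set cover, so an $o(\ln m)$-approximation is NP-hard to achieve \cite{RazSafra}.

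In three other classical cases the demands compete for shared capacity.
\begin{itemize}
\item \emph{Set cover with hard capacities} \cite{ChuzhoyNaor}. Element $i$ has demand $d_i$. Set $j$ can be bought once, at cost $c_j$, and then supplies a total of $u_j$ to its elements. A demand may be split among several sets. To model this, join a node $j$ of cost $c_j$ to a hub $j'$ by an arc of capacity $u_j$, and join the hub to the elements of the set by arcs of infinite capacity. The junctions are the elements.
\item \emph{Non-metric capacitated facility location} \cite{BKP}. This is the previous problem with an arbitrary nonnegative charge per unit of flow on each arc from a hub to an element.
\item \emph{Source location} \cite{AIMF,SMF}. In a capacitated directed or undirected graph $H$, choose a cheapest node set $S$ such that, for each node $v$ separately, the maximum flow from $S$ to $v$ is at least $d_v$. Take one copy of $H$ for each $v$, and place the demand $d_v$ at node $v$ of that copy. For each node $w$ of $H$, join a new node of cost $c_w$ to all copies of $w$ by arcs of infinite capacity.
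\end{itemize}

Since $f$ is submodular \cite{Megiddo}, Wolsey's greedy algorithm \cite{Wolsey} applies to flow cover. On integer data its ratio is $1+\ln\max_vf(\{v\})$, and the dependence on the numbers is real.\footnote{Take one element of demand $1$, one set of capacity $1$ and cost $3$, and sets of capacity $2^{-i}$ and cost $1$ for $i=1,\dots,k$. The greedy algorithm buys all $k+1$ sets.} Kolliopoulos and Young \cite{KY} removed this dependence for CIP. As far as we know, it has remained open whether it can be removed when capacity is shared. We know of no earlier ratio for any of the three problems above that is even polylogarithmic in the size of the graph. Rounding the numbers does not help, because the slightest change to a capacity can decide whether a set is a cover.

\medskip

We show that the dependence can be removed. Our first algorithm finds a cover of cost $O(1+\ln m)\,\opt$. Our second handles charges on the arcs. For any $\eps\in(0,1]$, it comes within a factor $1+\eps$ of the flow charges of any given cover, and within a factor $O(\ln(n|E|/\eps))$ of its node costs. Both algorithms are randomized and run in polynomial time. Fig.~\ref{fig:results} compares them with earlier work.

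\begin{figure}[ht]
\centering\small
\begin{tabular}{|>{\raggedright}p{11em}||>{\raggedright}p{17em}|>{\raggedright\arraybackslash}p{9em}|}
\hline
\bf who & \bf problem & \bf ratio\\ \hline\hline
Wolsey \cite{Wolsey} & submodular cover, integer values & $1+\ln\max_v f(\{v\})$\\ \hline
Bar-Ilan, Kortsarz \& Peleg \cite{BKP} & non-metric capacitated facility location, integer data & $O(\ln n+\ln M)$\\ \hline
Chuzhoy \& Naor \cite{ChuzhoyNaor} & set cover with hard capacities, unit demands & $O(\ln m)$\\ \hline
Sakashita, Makino \& Fujishige \cite{SMF} & source location, integer data & $1+\ln\sum_vd_v$\\ \hline
Kolliopoulos \& Young \cite{KY} & CIP, arbitrary data & $O(\ln m)$\\ \hline\hline
this paper & flow cover, arbitrary data & $O(\ln m)$\\ \hline
this paper & flow cover with arc charges, arbitrary data & $O(\ln(n|E|))$\\ \hline
\end{tabular}
\caption{Approximation ratios for flow cover and related problems. $M$ is the largest number in the input. For CIP, the bound of \cite{KY} also holds with $m$ replaced by one plus the largest number of rows in which a variable appears; its constant has since been sharpened \cite{CHS,CQ}.}
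\label{fig:results}
\end{figure}

Our starting point is the method of \cite{KY}. It \emph{pins} the variables that are large in a fractional solution, uses the knapsack cover (KC) inequalities of Carr et al.\ \cite{CFLP} to show that the other variables still cover the residual demand, and rounds those variables at random. Only the KC inequalities for the pinned set are ever needed. This method does not apply as it stands. Written as a CIP, flow cover has one row for each cut, and a union bound over the rows gives only a linear ratio.

We therefore also pin nodes that we do not buy. If a small random sample is likely to make a source at $w$ redundant, we may pretend that $w$ is a source, and look at the KC inequalities again. The main new ingredient, Lemma~\ref{lem:key}, says that such a node exists whenever the sample meets \emph{most} of the residual demand. The rounding then succeeds if at most $m$ fixed events occur, one for each pinned junction.

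The closest precedent we know is the work of Bera et al.\ \cite{BGKR} and Chekuri et al.\ \cite{CIQVZ} on partial covering. There the elements that are fractionally well covered are treated as covered before the KC inequalities are applied. This is a single round of pinning, in a layered network in which no capacity is shared between constraints. For \emph{metric} capacitated facility location, constant ratios are known by other methods \cite{PTW,ASS}.

\medskip

Section~\ref{sec:round} describes the relaxation and shows how to round it. Section~\ref{sec:solve} finds a fractional solution that can be rounded, which gives the first algorithm. Section~\ref{sec:charges} gives the second algorithm and explains why the results do not extend to all submodular functions. Section~\ref{sec:open} lists some open questions.

\section{Rounding the LP-KC relaxation of flow cover}
\label{sec:round}

We first recall some standard facts about cuts. For $X\subseteq V$, let $\delta(X)$ be the set of arcs leaving $X$, and let $g(X)=u(\delta(X))$. The function $g$ is submodular, $g(V)=D$, and by the max-flow min-cut theorem
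\[ f(S)=\min\{g(X): S\subseteq X\subseteq V\}. \]
The minimizers are closed under union \cite{PQ}. We call the largest one the \emph{closure} $\cl(S)$. It can be found with one maximum flow computation. Note that $g(\cl(S))=f(S)\le D$, and that $S$ is a cover if and only if $\cl(S)=V$. A set $B$ is \emph{closed} if $\cl(B)=B$, that is, if $g(X)>g(B)$ whenever $B\subsetneq X\subseteq V$. Every closure is closed. We will often use the implication
\begin{equation}\label{eq:mono}
S\subseteq\cl(T)\quad\Longrightarrow\quad\cl(S)\subseteq\cl(T).
\end{equation}
To see it, put $X=\cl(S)$ and $Y=\cl(T)$. Since $S\subseteq X\cap Y$, we have $g(X\cap Y)\ge g(X)$. Submodularity then gives $g(X\cup Y)\le g(Y)$, so $X\subseteq Y$.

Let $h(A)=D-f(A)$ be the demand that $A$ leaves unmet, and write $A+v$ for $A\cup\{v\}$. When $h(A)>0$, define
\[ a^A_v=\frac{h(A)-h(A+v)}{h(A)}\in[0,1]\qquad(v\in V). \]
The \emph{KC inequality} for $A$ is $a^A\cdot y\ge1$. Because $f$ is submodular, it holds for the incidence vector of every cover. This is so even if $A$ contains nodes that cannot be bought. These inequalities are due to Wolsey \cite{Wolsey}, and for a single knapsack constraint they are those of \cite{CFLP}. The \emph{LP-KC relaxation} minimizes $c^Ty$ over $y\in[0,1]^V$ subject to all of them. We say that $A$ is \emph{violated} (by $y$) if $h(A)>0$ and $a^A\cdot y<1/2$.

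For the rest of this section, fix a vector $y\ge0$ with $\sum_vy_v\le n$ that vanishes on the nodes of infinite cost. A \emph{draw} yields node $v$ with probability $y_v/n$, and yields nothing with the remaining probability. Draws are independent. We identify a sequence of draws with the set of nodes it yields. Given a set $B$, a sequence \emph{exposes} $A$ if $A$ is violated and is the union of $B$ with an initial segment (possibly empty) of the sequence.

\begin{lem}[folklore]\label{lem:folk}
Let $B\subseteq V$, let $P$ consist of $7n$ draws, and let $\pi$ be the probability that $P$ exposes some set. Then $\E[h(B\cup P)]\le(\pi+1/32)\,h(B)$.
\end{lem}

Arguments of this kind appear in \cite{CCPV,GuptaLevin}; a proof is in the appendix. Repeating the lemma shrinks the unmet demand geometrically. But that alone takes about $\ln D$ repetitions on integer data, which is no better than the greedy algorithm.

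\subsection{From most of the demand to a redundant node}

The next lemma turns approximate progress on the demand into exact progress at one \emph{fixed} node. It holds for every distribution of $P$.

\begin{lem}\label{lem:key}
Let $B\ne V$ be closed, and let $P$ be a random subset of $V$ with $\E[h(B\cup P)]\le h(B)/16$. Let $P_0,\dots,P_4$ be independent copies of $P$. Then some node $v\notin B$ satisfies
\[ \Pr[\,v\in\cl(B\cup P_0\cup\dots\cup P_4)\,]\ge1/4 . \]
\end{lem}

\begin{proof}
We first reduce to the case $B=\emptyset$. Let $\psi$ be a maximum flow from $B$ to $t$. Since $g(B)=f(B)$, it saturates the arcs leaving $B$ and is zero on the arcs entering $B$. Form the residual network of $\psi$, then delete the nodes of $B$ and the arcs leaving $t$. For $X\subseteq V\setminus B$,
\[ g(B\cup X)-g(B)=\sum_{e\text{ leaves }B\cup X}(u_e-\psi_e)+\sum_{e\text{ enters }B\cup X}\psi_e , \]
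and the right side is the capacity leaving $X$ in this network. So in the new network the closure of $S\setminus B$ is $\cl(B\cup S)\setminus B$, the demand that $S\setminus B$ leaves unmet is $h(B\cup S)$, and the total demand is $h(B)>0$. After scaling, we may thus assume that
\[ B=\emptyset,\qquad D=1,\qquad \E[f(P)]\ge15/16 . \]
In particular $g(\cl(S))\le1$ for every $S$.

Take five further independent copies $P_0',\dots,P_4'$, and put
\[ X=\cl(P_0\cup\dots\cup P_4),\qquad X'=\cl(P'_0\cup\dots\cup P'_4),\qquad Z=\cl(P_0\cup P'_0). \]
For sets $W$ and $Y$, let $\delta_Y(W)$ be the set of arcs that leave $W$ and have their tail in $Y$. The plan is to show that much of the boundary of $Z$ lies in both $X$ and $X'$. Since these two sets are independent, they can overlap so much only if some node is likely to belong to them.

\smallskip
First we show that
\begin{equation}\label{eq:three}
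\E[u(\delta_X(Z))]\ge3/4 .
\end{equation}
Let $Z_0=Z$, and let $Z_i=\cl(P_0\cup P_i)$ for $i=1,\dots,4$. Given $P_0$, these five sets are independent and identically distributed. Let $A_i$ be the set of arcs that leave $Z_i$ and have their tail in $Z_j$ for some $j\ne i$. Let $\mu(v)$ be the number of indices $i$ with $v\in Z_i$, so that $\mu(t)=0$, and let $W_r=\{v:\mu(v)\ge r\}$.

Suppose an arc $(v,w)$ leaves $W_r$ for some $r\in\{2,\dots,5\}$. It does so for at most $\mu(v)-\mu(w)$ values of $r$. It also leaves at least $\mu(v)-\mu(w)$ of the sets $Z_i$, and since $\mu(v)\ge2$ it belongs to $A_i$ for each such $i$. Each of $W_2,\dots,W_5$ contains $P_0$, so
\[ \sum_{i=0}^4u(A_i)\ \ge\ \sum_{r=2}^5g(W_r)\ \ge\ 4f(P_0). \]
By symmetry, $\E[u(A_0)]\ge\frac45\cdot\frac{15}{16}=\frac34$. By (\ref{eq:mono}), the sets $Z_1,\dots,Z_4$ lie in $X$. Hence $A_0\subseteq\delta_X(Z)$, which proves (\ref{eq:three}).

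\smallskip
Next we show that $Y=X\cap X'$ has a large cut. The bound (\ref{eq:three}) holds equally for $X'$. The sets $\delta_X(Z)$ and $\delta_{X'}(Z)$ are subsets of $\delta(Z)$, whose capacity is at most $1$, and their intersection is $\delta_Y(Z)$. Thus
\[ \E[u(\delta_Y(Z))]\ge\tfrac34+\tfrac34-1=\tfrac12 . \]
An arc leaving $Z\cup Y$ either leaves $Y$ or belongs to $\delta(Z)\setminus\delta_Y(Z)$. As $Z$ is closed,
\[ g(Z)\le g(Z\cup Y)\le g(Y)+g(Z)-u(\delta_Y(Z)). \]
So $g(Y)\ge u(\delta_Y(Z))$, and therefore $\E[g(Y)]\ge1/2$.

\smallskip
Finally, let $p=\max_v\Pr[v\in X]$. An arc leaving $Y$ belongs to $\delta_{X'}(X)$ or to $\delta_X(X')$. Since $X$ and $X'$ are independent and identically distributed,
\[ \tfrac12\ \le\ 2\,\E[u(\delta_{X'}(X))]\ =\ 2\,\E\Big[\sum_{(v,w)\in\delta(X)}u_{vw}\Pr[v\in X']\Big]\ \le\ 2p\,\E[g(X)]\ \le\ 2p. \qedhere \]
\end{proof}

\subsection{Pinning variables and pinning junctions}

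A \emph{batch} $Q$ is a sequence of $35n$ draws. It contains $v$ with probability at most $35y_v$, so its expected cost is at most $35\,c^Ty$. For a closed set $B$, define
\[ p_B(w)=\Pr[\,w\in\cl(B\cup Q)\,]. \]
Lemma~\ref{lem:key} may return a node that is likely to be in the closure only because it is likely to be drawn. Pinning the large variables, as in \cite{KY}, rules this out and lets us pass to a junction.

\begin{lem}\label{lem:junction}
Let $B\ne V$ be a closed set containing every $v$ with $y_v\ge1/280$. Suppose a batch exposes some set with probability at most $1/32$. Then some junction $w\notin B$ has $p_B(w)\ge1/8$.
\end{lem}

\begin{proof}
A batch is the union of five independent sequences of $7n$ draws, the first of which is an initial segment of it. By Lemmas~\ref{lem:folk} and~\ref{lem:key}, some $v\notin B$ has $p_B(v)\ge1/4$. Write $X=\cl(B\cup Q)$.

We first find a node $v'\notin B$ with $p_B(v')\ge1/8$ that is a junction or has only infinite leaving arcs. If $v$ is not such a node, then it has no entering arc and no arc to $t$. Since $g(B+v)>g(B)$, it has an arc to some node $v'\in V\setminus B$. Whenever $v\in X\setminus Q$, we must have $v'\in X$. Otherwise, removing $v$ from $X$ would give a smaller cut that still contains $B\cup Q$. As $\Pr[v\in Q]\le35/280=1/8$, we get $p_B(v')\ge1/8$. The node $v'$ has an entering arc, so it is of the required kind.

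Let $Y$ be the set of nodes reachable from $v'$ along arcs of infinite capacity without visiting $B$. Then $t\notin Y$. Since $g(X)$ is finite, $v'\in X$ implies $Y\subseteq X$, so every $w\in Y$ has $p_B(w)\ge1/8$. Suppose $Y$ contains no junction. Every node of $Y$ other than $v'$ has an entering arc, so all arcs leaving nodes of $Y$ are infinite, and they end in $Y\cup B$. Then $g(B\cup Y)\le g(B)$, which is impossible because $B$ is closed.
\end{proof}

Let $F\subseteq V$. A \emph{pinning sequence} for $(y,F)$ is a sequence of junctions $w_1,\dots,w_q$ such that the sets $B_0=\cl(F)$ and $B_i=\cl(B_{i-1}+w_i)$ satisfy
\[ w_i\notin B_{i-1}\quad\text{and}\quad p_{B_{i-1}}(w_i)\ge1/16\quad(1\le i\le q),\qquad\text{and}\qquad B_q=V. \]
The $w_i$ are distinct, so $q\le m$.

\begin{lem}\label{lem:round}
Suppose that $(y,F)$ has a pinning sequence, and let $R=\lceil16\ln(4m)\rceil$. With probability at least $1/2$, the following scheme returns a cover of cost at most $c(F)+140R\,c^Ty$.
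\algbox{
1.\ Draw independent batches $Q_1,\dots,Q_R$.

2.\ Return $S=F\cup Q_1\cup\dots\cup Q_R$.}
\end{lem}

\begin{proof}
The pinning sequence is fixed before the batches are drawn. So, for each $i$, the probability that $w_i\notin\cl(B_{i-1}\cup Q_r)$ for all $r$ is at most $(15/16)^R\le1/(4m)$. With probability at least $3/4$, this happens for no $i$.

In that case $B_i\subseteq\cl(S)$ for all $i$, by induction. For $i=0$ this is (\ref{eq:mono}). If $B_{i-1}\subseteq\cl(S)$, choose $r$ with $w_i\in\cl(B_{i-1}\cup Q_r)$. By (\ref{eq:mono}) we get $w_i\in\cl(S)$, and by (\ref{eq:mono}) again $B_i\subseteq\cl(S)$. Thus $\cl(S)=V$.

By Markov's inequality, the batches cost more than $140R\,c^Ty$ with probability at most $1/4$.
\end{proof}

The same $R$ batches serve every step of the pinning sequence. This is why the ratio does not depend on how many orders of magnitude the demands span.

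\begin{cor}
The LP-KC relaxation of flow cover has integrality gap $O(1+\ln m)$.
\end{cor}

\begin{proof}
A feasible $y$ violates no set. Let $F=\{v:y_v\ge1/280\}$, so that $c(F)\le280\,c^Ty$. Repeated use of Lemma~\ref{lem:junction} gives a pinning sequence, and Lemma~\ref{lem:round} applies.
\end{proof}

\section{Finding a solution that can be rounded}
\label{sec:solve}

We do not solve the LP-KC relaxation. In the spirit of the relaxed solutions of \cite{CFLP,KY}, we enforce only the inequalities that the rounding needs. The next lemma supplies the separation routine.

\begin{lem}\label{lem:test}
Let $y$ be as in Section~\ref{sec:round}, and let $F$ contain every $v$ with $y_v\ge1/280$. There is a randomized polynomial-time procedure that either returns a violated set $A\supseteq F$ or accepts. If $(y,F)$ has no pinning sequence, it accepts with probability at most $n^{-9}$.
\end{lem}

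\begin{proof}
Let $N=\lceil6144\ln n\rceil$. The procedure tries to build a pinning sequence.
\algbox{
1.\ Set $B:=\cl(F)$.

2.\ While $B\ne V$:

\tab a.\ Draw $N$ batches. If one of them exposes a set $A$, return $A$.

\tab b.\ Choose a junction $w\notin B$ that lies in $\cl(B\cup Q)$ for the largest\\
\tab\tab number of these batches $Q$. Set $B:=\cl(B+w)$.

3.\ Accept.}
A set containing all junctions is a cover, so a junction outside $B$ exists in Step 2b. There are at most $m$ iterations, each making polynomially many maximum flow computations.

Say that an iteration \emph{errs} if it chooses a junction $w$ with $p_B(w)<1/16$. Condition on $B$. If a batch exposes some set with probability greater than $1/32$, then Step 2b is reached with probability at most $e^{-N/32}$. Otherwise, Lemma~\ref{lem:junction} provides a junction outside $B$ with $p_B\ge1/8$. The iteration can then err only if the observed frequency of some junction differs from its probability by at least $1/32$. By Hoeffding's inequality, this has probability at most $2ne^{-N/512}$. In both cases the iteration errs with probability at most $n^{-10}$. If the procedure accepts and no iteration errs, the chosen junctions form a pinning sequence.
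\end{proof}

The ellipsoid method could now be used to find $y$. Because all KC coefficients lie in $[0,1]$, a standard multiplicative update suffices (compare \cite{PST,GKL}).

\begin{thm}[first main result]\label{thm:main}
There is a randomized polynomial-time algorithm that, given an instance of flow cover with $m$ junctions, returns a cover. The cost of the cover is $O(1+\ln m)\,\opt$ with probability $1-2^{-\Omega(n)}$, and also in expectation.
\end{thm}

\begin{proof}
Let $\kappa$ be the least cost such that $S_\kappa=\{v:c_v\le\kappa\}$ is a cover. Then $\kappa\le\opt\le c(S_\kappa)\le n\kappa$. If $\kappa=0$, return $S_\kappa$. Otherwise, for each $\beta=2^i\kappa$ with $0\le i\le\lceil\log_2n\rceil$, make $n$ independent runs of the following routine. Return the cheapest cover among $S_\kappa$ and the outputs.
\algbox{
1.\ Let $F_0=\{v:c_v\le\beta/n\}$. If $F_0$ is a cover, output it and stop.

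2.\ Let $U=\{v:\beta/n<c_v<\infty\}$, and set $\omega_v:=1$ for $v\in U$.

3.\ Repeat at most $\lfloor6n\ln n\rfloor+1$ times:

\tab a.\ Let $\Omega=\sum_{v\in U}\omega_v$. Let $y_v=\beta\omega_v/(c_v\Omega)$ for $v\in U$, and $y_v=0$ otherwise.

\tab b.\ Let $F=F_0\cup\{v:y_v\ge1/280\}$, and apply Lemma~\ref{lem:test} to $(y,F)$.

\tab c.\ If it accepts, output the set $S$ of Lemma~\ref{lem:round} and stop.

\tab d.\ If it returns $A$, set $\omega_v:=\omega_v\bigl(1+a^A_v\beta/(nc_v)\bigr)$ for each $v\in U$.}
In Step 3a we have $c^Ty=\beta$ and $\sum_vy_v\le n$. In Step 3b we have $c(F)\le281\beta$. Consider a run with $\opt\le\beta\le2\,\opt$. If it stops in Step 1, its output costs at most $\beta$, so assume it does not.

First we show that the run reaches an acceptance. Let $S^*$ be an optimal cover, and let $\Phi=\sum_{v\in S^*\cap U}c_v\ln\omega_v$. An execution of Step 3d multiplies $\Omega$ by $1+(a^A\cdot y)/n\le1+1/(2n)$. Since $A\supseteq F_0$, the KC inequality for $A$ gives $\sum_{v\in S^*\cap U}a^A_v\ge1$. Each number $a^A_v\beta/(nc_v)$ lies in $[0,1]$, and $\ln(1+z)\ge z\ln2$ on that interval. So the step increases $\Phi$ by at least $(\beta\ln2)/n$. After $T$ executions,
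\[ \frac{T\beta\ln2}{n}\ \le\ \Phi\ \le\ \beta\ln\Omega\ \le\ \beta\Big(\ln n+\frac{T}{2n}\Big). \]
Hence $T\le n\ln n/(\ln2-\frac12)<6n\ln n$, and the loop ends in Step 3c.

Next we bound the cost. The probability that the run accepts a pair with no pinning sequence is at most $(6n\ln n+1)n^{-9}<1/4$. By Lemma~\ref{lem:round}, with probability at least $3/8$ the run outputs a cover of cost at most $(281+140R)\beta=O(1+\ln m)\,\opt$.

All $n$ runs with this $\beta$ fail with probability at most $(5/8)^n$. Even then, the returned cover costs at most $c(S_\kappa)\le n\,\opt$, which gives the bound on the expectation.
\end{proof}

\begin{cor}
With arbitrary demands and capacities, set cover with hard capacities on $m$ elements has a randomized $O(1+\ln m)$-approximation algorithm. Source location in an $n$-node graph has a randomized $O(\ln n)$-approximation algorithm.
\end{cor}

\begin{proof}
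The networks described in the introduction have $m$ and at most $n^2$ junctions, respectively.
\end{proof}

\begin{remark}
We have not tried to optimize the constants. When the data are small integers, the greedy algorithm remains the better choice.
\end{remark}

\section{Adding charges on the arcs}
\label{sec:charges}

Now let each arc $e$ charge $\ell_e\ge0$ per unit of flow. For a cover $S$, let $\tau(S)$ be the least total charge of a flow of value $D$ from $S$ to $t$. A first difficulty is that a tiny amount of unmet demand may be forced onto an enormously expensive arc. Theorem~\ref{thm:main} lets us exclude this, after which $\tau$ is within a polynomial factor of its target. The rest is the greedy approach of Bar-Ilan et al.\ \cite{BKP}, which rests on the following standard exchange inequality. The appendix has a proof.

\begin{lem}[folklore]\label{lem:exchange}
For any covers $S$ and $S^*$,
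$\ \sum_{v\in S^*\setminus S}\bigl(\tau(S)-\tau(S+v)\bigr)\ge\tau(S)-\tau(S^*)$.
\end{lem}

\begin{thm}[second main result]\label{thm:charges}
Let $\eps\in(0,1]$ and $\beta,\gamma>0$ be given. Suppose some cover $S^*$ has $c(S^*)\le\beta$ and $\tau(S^*)\le\gamma$. Then a randomized polynomial-time algorithm finds a cover $S$ such that
\begin{enumerate}
\item $\tau(S)\le(1+\eps)\gamma$, and
\item $c(S)=O(\ln(n|E|/\eps))\,\beta$, with probability $1-2^{-\Omega(n)}$ and in expectation.
\end{enumerate}
\end{thm}

\begin{proof}
The algorithm has two phases.
\algbox{
1.\ Form $G'$ from $G$ by lowering $u_e$ to $\min\{u_e,\gamma/\ell_e\}$ for each arc with $\ell_e>0$.

2.\ Let $S$ be the cover of $G'$ given by Theorem~\ref{thm:main}. Add all nodes of cost $0$ to $S$.

3.\ While $\tau(S)>(1+\eps)\gamma$, add to $S$ a node $v\notin S$ with $c_v\le\beta$ that maximizes $(\tau(S)-\tau(S+v))/c_v$.

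4.\ Return $S$.}
A cheapest flow for $S^*$ carries at most $\gamma/\ell_e$ on each arc $e$. So Step 1 changes no demand, and $S^*$ is a cover of $G'$. The set found in Step 2 therefore costs $O(\ln n)\beta$. It has $\tau(S)\le|E|\gamma$, since no feasible flow in $G'$ is charged more than $\gamma$ on any one arc.

In Step 3, let $\rho=\tau(S)-\gamma$. By Lemma~\ref{lem:exchange}, some $v\in S^*\setminus S$ has ratio at least $\rho/\beta$. So adding the chosen node $v$ leaves a value of $\rho$ that is at most $(1-c_v/\beta)\rho\le e^{-c_v/\beta}\rho$. Initially $\rho\le|E|\gamma$, and before the last addition $\rho>\eps\gamma$. Thus the nodes added before the last one cost at most $\beta\ln(|E|/\eps)$, and the last costs at most $\beta$.
\end{proof}

\begin{cor}
Non-metric capacitated facility location with arbitrary demands, hard capacities, and $n$ facilities and clients in all, has a randomized $O(\ln n)$-approximation algorithm.
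\end{cor}

\begin{proof}
We must minimize $c(S)+\tau(S)$. One maximum flow computation, using only free nodes and free arcs, tests whether the optimum is $0$. Otherwise the optimum is a positive rational of polynomial length. Apply Theorem~\ref{thm:charges} with $\eps=1$ and $\beta=\gamma=2^i$ for each of the polynomially many possible exponents $i$. Discard any value for which the algorithm cannot proceed, and keep the best solution.
\end{proof}

\begin{remark}
In \emph{universal} facility location \cite{MahdianPal}, the cost of a facility is an arbitrary nondecreasing function of its load. Li and Khuller \cite{LiKhuller} obtained a logarithmic ratio for the non-metric case with unit demands. Our result extends this to arbitrary demands, when the functions are given as lists of steps. For a facility with capacity options $u_1<\dots<u_r$, use a path $v_1,\dots,v_r$ that continues to the hub. The node $v_i$ carries the cost of option $i$, and the arc leaving it has capacity $u_i$. The chosen nodes can then supply the hub with exactly the largest capacity bought.
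\end{remark}

\subsection{Remarks on the necessity of the network}

The KC inequalities, Lemma~\ref{lem:folk} and the multiplicative update all make sense for any nondecreasing submodular $f$. It is natural to ask whether Wolsey's bound can be replaced by $O(\ln n)$ in that generality. The following simple construction, for which we claim no novelty, shows that it cannot.

Let $\mathcal F$ be any family of subsets of $V$ that is closed under supersets, contains $V$, and does not contain $\emptyset$. Put $h(S)=0$ for $S\in\mathcal F$ and $h(S)=2^{n-|S|}$ otherwise, and let $f=2^n-h$. If $S\notin\mathcal F$, adding a new element to $S$ gains at least $2^{n-|S|-1}$, while adding one to a proper superset of $S$ gains at most that much. If $S\in\mathcal F$, all these gains are zero. So $f$ is nondecreasing and submodular, and its covers are exactly the members of $\mathcal F$.

Now let $\mathcal F$ consist of the sets of size greater than $n/2$ and the supersets of a hidden random set of size $r=\lceil\log_2^2n\rceil$. A query of size at most $n/2$ contains the hidden set with probability at most $2^{-r}$. With unit costs, an algorithm making polynomially many queries to $f$ therefore has ratio $\Omega(n/\log^2n)$.

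The step that fails for general $f$ is Lemma~\ref{lem:key}. Its proof uses the fact that a cut is a sum over arcs, each of which can be charged to a single node, its tail.

\section{Open questions}
\label{sec:open}

Is there a deterministic $O(\ln n)$-approximation algorithm for flow cover? Can the ratio be brought down to $(1+o(1))\ln m$, as it can for CIP \cite{CHS,CQ}? Does Lemma~\ref{lem:key} have an analogue for flows with gains? That would bear on the machine activation problems of \cite{LiKhuller}.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:folk}]
Let $A_i$ be the union of $B$ with the first $i$ draws. Let $H_i=h(A_i)$ if none of $A_0,\dots,A_{i-1}$ is violated, and let $H_i=0$ otherwise. Condition on the first $i$ draws. If $H_i=0$ or $A_i$ is violated, then $H_{i+1}=0$. Otherwise, the conditional expectation of $H_{i+1}$ is
\[ h(A_i)-\sum_v\frac{y_v}{n}\bigl(h(A_i)-h(A_i+v)\bigr)=\Big(1-\frac{a^{A_i}\cdot y}{n}\Big)H_i\le\Big(1-\frac1{2n}\Big)H_i . \]
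Hence $\E[H_{7n}]\le e^{-7/2}h(B)\le h(B)/32$. If $P$ exposes no set, then $h(B\cup P)=H_{7n}$. In every case $h(B\cup P)\le h(B)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Add a node $s$ with a free arc of infinite capacity to every node of $V$. Regard cheapest flows $\psi$ for $S$ and $\psi^*$ for $S^*$ as flows from $s$ to $t$. Both have value $D$, so $\psi^*-\psi$ is a circulation. Decompose it into flows around simple cycles, each of which traverses every one of its arcs in the direction given by the sign of $\psi^*-\psi$. Adding any subfamily of these cycles to $\psi$ gives a flow that lies between $\psi$ and $\psi^*$ on every arc, and so is feasible.

A cycle through $s$ increases the flow on exactly one arc $(s,v)$, and then $v\in S^*$. For $v\in S^*\setminus S$, let $\Gamma_v$ be the sum of the cycles that increase the flow on $(s,v)$. Let $\Gamma_0$ be the sum of all remaining cycles. Then $\psi+\Gamma_0$ is a flow from $S$, so the charge $\ell(\Gamma_0)$ is nonnegative. Also $\psi+\Gamma_v$ is a flow from $S+v$, so $\tau(S)-\tau(S+v)\ge-\ell(\Gamma_v)$. Summing over $v$,
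\[ \sum_{v\in S^*\setminus S}\bigl(\tau(S)-\tau(S+v)\bigr)\ \ge\ \ell(\Gamma_0)-\ell(\psi^*-\psi)\ \ge\ \tau(S)-\tau(S^*). \qedhere \]
\end{proof}

\end{document}
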